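\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{statement}{Statement}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\F}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\ve}{\varepsilon}

\begin{document}
\begin{center}{\large\bf SPIN, STATISTICS AND THE VACUUM\\
IN A QUANTUM THEORY OVER A GALOIS FIELD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1em

{\it We consider elementary particles of arbitrary mass and spin in the
quantum theory over a Galois field of characteristic $p\ge5$ (GFQT). Lev found
that this theory has a symmetry between particles and antiparticles, the AB
symmetry, which together with the normal spin-statistics connection excludes
neutral elementary particles. We derive the connection itself: a Fock vacuum
invariant under the AB symmetry and the anti de Sitter algebra exists if and
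only if the connection is normal and $p\equiv3\pmod4$. For integer spin the
algebra can be replaced here by the energy and the rotations alone. We also
prove, for every irreducible representation possessing the AB symmetry, that a
stationary rotation invariant vacuum of Dirac type exists exactly when the spin
is half-integer. Without rotation invariance this is false, and the photon is a
counterexample. Finally, neutral particles with normal statistics remain
excluded when indecomposable representations are allowed.}

\begin{flushleft} {\bf Keywords:} Galois fields, spin and statistics, vacuum,
modular representations \end{flushleft}

\section{Introduction}
\label{S1}

In Wigner's approach \cite{Wigner} an elementary particle is described by an
irreducible representation (IR) of the symmetry algebra. The IR fixes the mass
and the spin, but it does not say whether the creation operators commute or
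anticommute. In the standard theory this is decided by Pauli's theorem
\cite{Pauli}, which rests on locality and positivity.

Neither notion is available in the quantum theory over a Galois field (GFQT)
proposed by Lev (see Ref. \cite{Lev0} and references therein). There the states
form a linear space over $F_{p^2}$, and a single IR of the anti de Sitter (AdS)
algebra so(2,3) contains both a particle and its antiparticle. In Ref.
\cite{Lev1} Lev showed that for massless IRs the exchange of particle and
antiparticle operators is a symmetry, which he called the AB symmetry. He drew
two conclusions. First, a vacuum of Dirac type, obtained by dividing a certain
basis into two halves, exists only for half-integer spin. Second, neutral
elementary particles do not exist, provided that the spin-statistics connection
is normal. He noted that this connection had not been proved in the GFQT.

The AB symmetry was then established for massive IRs \cite{Lev2} and for
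supermultiplets \cite{Lev3}. In Refs. \cite{Lev2,Lev4,Lev5} it was shown that the
square of the AB transformation is $-1$ for the normal connection. It was also
observed there that, for $p\equiv3\pmod4$, the normal connection forces one to
extend $F_p$ to $F_{p^2}$. This interprets the connection but does not exclude
the wrong one, which is also consistent with the AB symmetry over $F_{p^2}$.
Dirac vacua were studied further in Refs. \cite{Lev2,Lev4,Lev5,Lev6}, where a
vanishing vacuum energy was obtained for spin $1/2$. An analog of the AB symmetry
over the complex numbers is discussed in Ref. \cite{Lev7}. To our knowledge, it
has remained open whether the vacuum determines the statistics in the GFQT, and
whether the exclusion of integer spin depends on the basis.

We answer both questions for all IRs having the AB symmetry. Sect. \ref{S2}
describes the IRs. Sect. \ref{S3} contains the main technical result: for integer
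spin, some representation of the rotation algebra occurs an odd number of times
among the states of zero energy. In Sect. \ref{S4} we find all AB symmetries.
In Sect. \ref{S5} we prove that a vacuum respecting the AB symmetry and the AdS
algebra exists precisely when the connection is normal and $p\equiv3\pmod4$. In
Sect. \ref{S6} we prove that a stationary rotation invariant Dirac vacuum exists
precisely for half-integer spin, and that rotation invariance is essential.
Neutral particles are treated in Sect. \ref{S7}.

\section{Modular IRs of the anti de Sitter algebra}
\label{S2}

Throughout, $p\ge5$ is prime, $K=F_{p^2}$ and $\bar\alpha=\alpha^p$. A scalar
product is a nondegenerate Hermitian form, antilinear in the first argument. As
in Ref. \cite{Lev1}, $s$ denotes twice the conventional spin.

The ten generators used in Ref. \cite{Lev1} have the commutation relations and
the Hermitian conjugation of the following expressions in two oscillators,
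$[d_j,d_k^*]=\delta_{jk}$:
\begin{gather}
a_j'=\tfrac12d_j^2,\quad a_j''=\tfrac12(d_j^*)^2,\quad
h_j=d_j^*d_j+\tfrac12\quad(j=1,2),\nonumber\\
b'=d_1d_2,\quad b''=d_1^*d_2^*,\quad L_+=d_1^*d_2,\quad L_-=d_2^*d_1.
\label{gen}
\end{gather}
They span the algebra $\g=\mathrm{so}(2,3)\cong\mathrm{sp}(4)$. The AdS energy is
$E=h_1+h_2$. The operators $L_3=h_1-h_2$ and $L_\pm$ span the rotation algebra
su(2), which commutes with $E$. Let $\kk$ be the span of $E$ and su(2).

By an IR we mean an absolutely irreducible representation of $\g$ in a finite
dimensional space $V$ over $K$, with a scalar product compatible with the
conjugation. It is called restricted if $h_j^p=h_j$ and the $p$th powers of the
other eight generators vanish. By Curtis's theorem \cite[II.3.15]{Jan} there are
$p^2$ restricted IRs. Each is generated by a vector $e_0$ with
\[
a_j'e_0=b'e_0=L_+e_0=0,\qquad h_je_0=q_je_0,\qquad q_j\in F_p.
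\]
The massive and massless IRs and the Dirac singletons are all of this kind.

Define integers $0\le r,s\le p-1$ by $r\equiv-q_1$, $s\equiv q_1-q_2\pmod p$.
Then $V$ is the simple module of the algebraic group $G=Sp_4$ with Dynkin labels
$r$ at the long root and $s$ at the short root. We denote it by $L(u,v)$, where
\begin{equation}
u=2r+s+3,\qquad v=s+1 .
\end{equation}

The maximal torus of $G$ lifts the eigenvalues of $E$ and $L_3$ to integers. We
call these pairs of integers weights, and write $V_e$ for the subspace where $E$
has the integer value $e$. The following properties are standard.
\begin{itemize}
\item The weights and their multiplicities are invariant under the Weyl group,
which changes the signs of $E$ and $L_3$ and interchanges them.
\item All values of $E$ and $L_3$ have the parity of $s$, and their moduli do not
exceed $u-3\le3p-3$.
\item The space $V_{3-u}$ of rest states contains $e_0$ and has the weights
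$L_3=-s,-s+2,\dots,s$, each once.
\item The scalar product is unique up to a factor. It comes from the
contravariant form \cite[II.8.17]{Jan}, so different weight spaces are
orthogonal.
\end{itemize}

Since the Weyl group contains $-1$, the $G$-module $V$ is isomorphic to its dual.
Hence there is a nondegenerate $G$-invariant bilinear form $\beta$, and
\begin{equation}
\beta(Mx,y)=-\beta(x,My)\qquad(M\in\g).
\label{inv}
\end{equation}
By Schur's lemma Eq. (\ref{inv}) determines $\beta$ up to a factor, so
$\beta(y,x)=\sigma\beta(x,y)$ with $\sigma=\pm1$. The sign is found by a
classical argument \cite[Lemma 79]{St}. Let $n\in G$ be the product of the Weyl
elements of the two commuting subgroups $Sp_2$. It reverses all weights, and
$n^2=-1$ acts on $V$ as $(-1)^s$. Therefore
$0\ne\beta(e_0,ne_0)=\beta(ne_0,n^2e_0)=(-1)^s\beta(ne_0,e_0)$, and
\begin{equation}
\sigma=(-1)^s.
\label{sign}
\end{equation}

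\section{States with zero energy}
\label{S3}

In this section $s$ is even, so that $u$ and $v$ are odd, and we work over the
algebraic closure of $K$. Let $S=SL_2\subset G$ be the rotation group.
Representations of su(2) need not be completely reducible in characteristic $p$,
so we shall count indecomposable summands.

We write $\Delta$ for Weyl modules and $\chi(u,v)$ for the character of
$\Delta(u,v)$. A module is called tilting if both it and its dual have
filtrations by Weyl modules. We use four known facts.

(F1) The existence of a Weyl filtration is inherited by direct summands, by
tensor products and by restriction from $G$ to $S$. A tilting module is
determined by its character, and $\mathrm{Ext}^1(\Delta,T)=0$ if $T$ is tilting
\cite[II.4 and II.E]{Jan}.

(F2) Let $L(n)$, $\Delta(n)$ and $T(n)$ be the simple, Weyl and indecomposable
tilting $S$-modules of highest weight $n$. For $n\le p-1$ they coincide, and any
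$S$-module with weights at most $p-1$ is completely reducible. For
$p\le n\le2p-2$ put $n'=2p-2-n$. Then $\Delta(n)$ has the submodule $L(n')$ with
quotient $L(n)$. The module $T(n)$ has the socle $L(n')$ and the submodule
$\Delta(n)$ with quotient $L(n')$. As a restricted su(2)-module, $T(n)$ is the
projective cover of $L(n')$ \cite{Donkin}. In particular, $T(0),\dots,T(2p-2)$
remain indecomposable and pairwise inequivalent under su(2).

(F3) The lines $u\in p\mathbb Z$, $v\in p\mathbb Z$, $u\pm v\in2p\mathbb Z$ cut
the plane into alcoves. If $\mu$ lies inside an alcove and $\lambda$ in its upper
closure, then $L(\lambda)$ is a direct summand of the product of $L(\mu)$ and a
tilting $G$-module \cite[II.7.6 and II.7.15]{Jan}.

(F4) Let $1\le t\le v\le p$ be odd. The kernel $R$ of the map
$\Delta(2p+t,v)\to L(2p+t,v)$ is $L(2p-t,v)$ if $t<v$ and zero if $t=v$. With the
convention $\chi(v,v)=0$,
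\begin{equation}
\mathrm{ch}\,R=\chi(2p-t,v)-\chi(2p-v,t)+\chi(v,t).
\label{chR}
\end{equation}
This is Jantzen's result \cite{Jan77} (see also Ref. \cite{GM}). It follows from
the sum formula \cite[II.8.19]{Jan}.

\begin{statement}
\label{tilt}
If $u<2p$, the restricted IR $L(u,v)$ is a tilting $S$-module.
\end{statement}

The labels in question lie in the upper closures of three alcoves. These are
given by $u\le p$, by $u>p,\ u+v\le2p$, and by $u+v>2p$. The alcoves contain the
points $(3,1)$, $(p+2,1)$ and $(2p-1,3)$, respectively. By (F1) and (F3) it is
enough to treat these three points. In the first two cases all values of $L_3$
are at most $p-1$, and (F2) applies.

The third point is the photon. Let $x_1,\dots,x_4$ be a basis of the defining
representation of $G$. Consider the polynomials of degree $2p-4$ in these
variables, modulo their $p$th powers. This $G$-module has the same highest weight
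as $L(2p-1,3)$, and its dimension is
\[
\binom{2p-1}{3}-4\binom{p-1}{3}=\frac{2p^3-11p+9}{3}.
\]
Eq. (\ref{chR}) with $t=1$, $v=3$ and the formula
$\dim\Delta(u,v)=uv(u^2-v^2)/24$ give the same number for $L(2p-1,3)$. So the
two modules coincide (a known fact, cf. Ref. \cite{Seitz}).

Under $S$ the variables form two doublets. The truncated polynomials of degree
$j$ in one doublet form $L(j)$ if $j\le p-1$. If $j\ge p-1$ they form
$L(2p-2-j)$, since multiplication pairs the degrees $j$ and $2p-2-j$. The photon
is therefore a direct sum of products of tilting $S$-modules, and Statement
\ref{tilt} is proved.

We also need a known branching rule \cite{Ts}, which we derive in a convenient
form. Put $[n]_z=(z^n-z^{-n})/(z-z^{-1})$ and write characters as traces of
$y^Ez^{L_3}$. Weyl's formula gives
\begin{align}
\chi(u,v)&=\frac{[u]_z[v]_y-[v]_z[u]_y}{z^2+z^{-2}-y^2-y^{-2}}\nonumber\\
&=\sum_{\substack{1\le d<u\\ d\ \mathrm{odd}}}[d]_z\,[\min(d,v)]_y\,
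\Big[\frac{u-\max(d,v)}2\Big]_{y^2}.
\label{br}
\end{align}
To check the second equality, multiply by the denominator and use
$(z^2+z^{-2})[d]_z=[d+2]_z+[d-2]_z$. All terms cancel except those with $[u]_z$
and $[v]_z$. The coefficient of the former is $[v]_y$. That of the latter is
$-[u]_y$, by the elementary identity
\begin{equation}
[w+2]_y[j+1]_{y^2}-[w]_y[j]_{y^2}=[w+2j+2]_y .
\label{id}
\end{equation}
For odd $w>0$ and $j\ge0$, let $\kappa(j,w)$ be the constant term of
$[w]_y[j]_{y^2}$. Eq. (\ref{id}) and the symmetry $y\to y^{-1}$ imply
\begin{equation}
\kappa(0,w)=0,\quad \kappa(j+1,w+2)=\kappa(j,w)+1,\quad
\kappa(j,w)\equiv j\pmod2 .
\label{kappa}
\end{equation}

\begin{statement}
\label{odd}
Let $V$ be any restricted IR with even $s$. Then for some $n\le2p-2$ the
indecomposable su(2)-module $T(n)$ occurs in $V_0$ as a direct summand with odd
multiplicity.
\end{statement}

Suppose first that $u<2p$. This case includes all massive IRs and all massless
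ones with $s>0$. The space $V_0$ is a direct summand of the $S$-module $V$, so it
is tilting. Since $s$ is even, the rest states include the weight $(3-u,0)$
exactly once. By the Weyl symmetry the same is true of the weight $(0,u-3)$.
Hence $T(u-3)$ occurs in $V_0$ once, and all other summands have smaller highest
weights. The claim follows from (F2).

Now let $u=2p+t>2p$. Then $t\le v\le p$, because $r,s\le p-1$. For a $G$-module
$X$, let $X^\circ$ be the generalized eigenspace of the Casimir operator
$(L_3+1)^2+4L_-L_+$ in $X_0$ for the eigenvalue $v^2$. It is a direct summand of
the $S$-module $X$. From (F4) we get an exact sequence
\begin{equation}
0\to R^\circ\to\Delta(u,v)^\circ\to V^\circ\to0 .
\label{seq}
\end{equation}
The Casimir operator equals $d^2$ on $L(d-1)$, and here $d$ is odd and less than
$2p+v$. Therefore only $d=v$ and $d=2p-v$ occur in Eq. (\ref{seq}).

Put $\delta=(v-t)/2$. By Eqs. (\ref{chR}), (\ref{br}) and (\ref{kappa}), the
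coefficient of $[2p-v]_z$ in the character of $R^\circ$ is
$\kappa(\delta,v)=\delta$. In the character of $\Delta(u,v)^\circ$ it is
$\kappa((v+t)/2,v)$. In that of $V^\circ$ it is therefore
\begin{equation}
\kappa\Big(\frac{v+t}2,v\Big)-\delta\equiv\frac{v+t}2-\frac{v-t}2=t\equiv1
\pmod2 .
\label{par}
\end{equation}
It remains to show that $V^\circ$ is tilting. Then the odd number (\ref{par}) is
the multiplicity of $T=T(2p-v-1)$ in $V^\circ$, and the other generalized
eigenspaces in $V_0$ cannot contain $T$.

If $v=p$, then $V^\circ$ is a sum of copies of $T=L(p-1)$ by (F2). Let $v<p$. The
coefficient of $[v]_z$ in the character of $R^\circ$ is
\[
\kappa(p-v+\delta,v)-\kappa(p-v,t)=\delta .
\]
Thus $R^\circ$ has the character of $\delta$ copies of $T$. It is tilting by
Statement \ref{tilt}, so it is the sum of $\delta$ copies of $T$.

Next, $\mathrm{Ext}^1_S(L(v-1),T)=0$, because $L(v-1)$ is a Weyl module. By (F2),
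every map $L(v-1)\to T$ extends to $\Delta(2p-v-1)$. Hence
$\mathrm{Ext}^1_S(L(2p-v-1),T)$ embeds into
$\mathrm{Ext}^1_S(\Delta(2p-v-1),T)=0$. These two simple modules are the only
composition factors of $V^\circ$, so the sequence (\ref{seq}) splits. By (F1),
$V^\circ$ has a Weyl filtration. The Casimir operator is self-adjoint for
$\beta$, so $\beta$ identifies $V^\circ$ with its dual. Thus $V^\circ$ is
tilting, and Statement \ref{odd} is proved.

\section{AB symmetry for arbitrary IRs}
\label{S4}

Put $[X,Y]_\ve=XY-\ve YX$, with $\ve=1$ for bosons and $\ve=-1$ for fermions. The
spin-statistics connection is normal if $\ve=(-1)^s$. The creation operators
$a^*(x)$ are linear in $x\in V$, their adjoints $a(x)$ are antilinear, and
\begin{equation}
[a(x),a^*(y)]_\ve=(x,y),\qquad[a(x),a(y)]_\ve=0 .
\label{ccr}
\end{equation}
In any orthogonal basis $\{f_j\}$ the quantized generators are
\begin{equation}
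\hat M=\sum_j\frac{a^*(Mf_j)\,a(f_j)}{(f_j,f_j)} .
\label{M}
\end{equation}
They satisfy $[\hat M,a^*(x)]=a^*(Mx)$ and $[\hat M,a(x)]=-a(M^*x)$.

The antiparticle operators of Ref. \cite{Lev1} have the form
\begin{equation}
b(x)=a^*(\theta x),\qquad b^*(x)=a(\theta x),
\label{b}
\end{equation}
where $\theta$ is an antilinear bijection of $V$. We call any such $\theta$ an AB
symmetry if Eqs. (\ref{ccr}) and (\ref{M}) remain true when $(a,a^*)$ are
replaced by $(b,b^*)$. The automorphism $a\to b$, $a^*\to b^*$ is denoted by
$\Theta$.

\begin{statement}
\label{AB}
An IR has an AB symmetry if and only if it is restricted. For either statistics
it then has exactly $p+1$ of them. They differ by phase factors and satisfy
\begin{equation}
\theta^2=\nu,\qquad\nu=-\ve(-1)^s .
\label{nu}
\end{equation}
\end{statement}

For massless and massive IRs the existence and the sign are due to Lev
\cite{Lev1,Lev2}. In general, Eq. (\ref{ccr}) for the $b$ operators and the
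relation $[\hat M,b^*(x)]=b^*(Mx)$ are equivalent, respectively, to
\begin{equation}
(\theta y,\theta x)=-\ve(x,y),\qquad\theta M=-M^*\theta .
\label{theta}
\end{equation}
These conditions are also sufficient. Indeed, write Eq. (\ref{M}) with the $b$
operators and reorder the factors using Eq. (\ref{theta}). The result is
$\hat M$, expressed in the orthogonal basis $\{\theta f_j\}$, plus the constant
$-\ve\,\mathrm{tr}M$. The trace vanishes since $\g=[\g,\g]$.

The second condition in Eq. (\ref{theta}) says that the bilinear form
\begin{equation}
\beta(x,y)=(\theta x,y)
\end{equation}
satisfies Eq. (\ref{inv}). Let $Z$ be $h_j^p-h_j$ or the $p$th power of one of
the other generators. It is central and hence acts as a scalar. As $p$ is odd,
$\beta(Zx,y)=-\beta(x,Zy)$, so $Z=0$. Thus $V$ must be restricted.

Conversely, for a restricted IR the form $\beta$ of Sect. \ref{S2} defines a
solution $\theta$ of the second condition, unique up to a factor. Its square is
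linear and commutes with $\g$, so it is a scalar $\nu$. Since $\theta$ commutes
with $\theta^2$, we have $\nu\in F_p$. Moreover,
\[
(\theta y,\theta x)=\beta(y,\theta x)=\sigma\beta(\theta x,y)=\sigma\nu\,(x,y).
\]
By Eq. (\ref{sign}), the first condition in Eq. (\ref{theta}) is therefore Eq.
(\ref{nu}). Replacing $\theta$ by $\alpha\theta$ multiplies $\nu$ by
$\alpha\bar\alpha$, which takes each nonzero value in $F_p$ exactly $p+1$ times.
This proves Statement \ref{AB}.

From now on $V$ is restricted and $\theta$ is any of its AB symmetries. Since
$\beta$ pairs $V_e$ with $V_{-e}$, we have $\theta V_e=V_{-e}$.

\begin{statement}
\label{split}
If $s$ is even, there is no $\kk$-invariant subspace $W\subset V$ such that
$V=W\oplus\theta W$.
\end{statement}

Suppose that $W$ exists. Pass to the algebraic closure, extending $\theta$
semilinearly with respect to $\alpha\to\alpha^p$. The kernel of $E$ is
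$U=V_{-2p}\oplus V_0\oplus V_{2p}$. Both $W$ and $\theta W$ are $\kk$-invariant,
so
\[
U=(U\cap W)\oplus\theta(U\cap W).
\]
For an su(2)-submodule $X$, the module $\theta X$ is obtained from $X$ by an
automorphism of the field and the automorphism $L_3\to-L_3$, $L_\pm\to-L_\mp$.
This operation preserves simplicity, dimensions and projective covers. A
restricted simple su(2)-module is determined by its dimension. So, by (F2), the
operation preserves the class of each $T(n)$ with $n\le2p-2$.

By the Krull--Schmidt theorem, each such $T(n)$ has even multiplicity in $U$. Its
multiplicities in $V_{2p}$ and $V_{-2p}=\theta V_{2p}$ are equal. Hence its
multiplicity in $V_0$ is even, which contradicts Statement \ref{odd}.

\section{Vacuum condition and the spin-statistics theorem}
\label{S5}

Let $\F=a(V)\oplus a^*(V)=a(V)\oplus b(V)$ be the space of field operators. A
Fock vacuum $\Phi_0$ is specified by the subspace $\Pp\subset\F$ of operators
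that annihilate it. These operators must commute or anticommute, and together
with their adjoints they must give all of $\F$:
\begin{equation}
[\Pp,\Pp]_\ve=0,\qquad\F=\Pp\oplus\Pp^* .
\label{vac}
\end{equation}
The Fock space is generated from $\Phi_0$ by $\Pp^*$. This definition allows any
Bogolubov transformation and does not refer to a basis.

We call the vacuum AB invariant if $\Theta\Pp=\Pp$, and invariant under $M$ if
$[\hat M,\Pp]\subset\Pp$. The latter is equivalent to $\Phi_0$ being an
eigenvector of $\hat M$. Indeed, $\hat M\Phi_0$ has degree at most two in the
creation operators, and for $p>2$ such a vector is annihilated by $\Pp$ only if
it is a multiple of $\Phi_0$. If the vacuum is invariant under all of $\g$, the
eigenvalues vanish because $\g=[\g,\g]$. In particular, its energy is zero.

The obvious choice $\Pp=a(V)$ is $\g$-invariant, but it breaks the AB symmetry.
We now determine when both symmetries can be kept.

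\begin{statement}
\label{SS}
(i) An AB invariant and $\g$-invariant vacuum exists if and only if
\begin{equation}
\ve=(-1)^s\quad\mbox{and}\quad p\equiv3\pmod4 .
\label{ss}
\end{equation}
There are then exactly two such vacua. They are defined by
\begin{equation}
(a(x)\pm i\,b(x))\Phi_0=0\quad\mbox{for all }x\in V,\qquad i^2=-1 .
\label{new}
\end{equation}
(ii) If $s$ is even, an AB invariant and $\kk$-invariant vacuum exists if and
only if Eq. (\ref{ss}) holds.
\end{statement}

We have $\Theta a(x)=b(x)$ and $\Theta b(x)=\nu a(x)$. Let $\pm\lambda\in K$ be
the square roots of $\nu$, and put $c_\lambda(x)=a(x)+\lambda b(x)$. Then
$\F=c_\lambda(V)\oplus c_{-\lambda}(V)$ is the decomposition into eigenspaces of
$\Theta$. Eqs. (\ref{ccr}), (\ref{b}) and (\ref{theta}) give
\begin{align}
[\hat M,c_\lambda(x)]&=-c_\lambda(M^*x),\label{c1}\\
c_\lambda(x)^*&=\bar\lambda\,c_{\bar\lambda}(\theta x),\label{c2}\\
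[c_\lambda(x),c_\lambda(y)]_\ve&=\lambda(\sigma-\ve)\,\overline{\beta(x,y)} .
\label{c3}
\end{align}
For Eq. (\ref{c2}) we used $b(\theta x)=\nu a^*(x)$ and $\bar\lambda^2=\nu$. The
left side of Eq. (\ref{c3}) is $\lambda\{(x,\theta y)-\ve(y,\theta x)\}$, which
gives the right side.

An AB invariant vacuum has
\begin{equation}
\Pp=c_\lambda(W_1)\oplus c_{-\lambda}(W_2)
\label{P}
\end{equation}
for some subspaces $W_1,W_2\subset V$. By Eq. (\ref{c1}), it is invariant under
$\g$ or $\kk$ exactly when $W_1$ and $W_2$ are.

In case (i), $V$ is irreducible and $\dim\Pp=\dim V$. Hence $\Pp=c_\lambda(V)$
for one of the two roots. By Eq. (\ref{c3}), the first condition in Eq.
(\ref{vac}) holds if and only if $\ve=\sigma$, that is, $\nu=-1$. By Eq.
(\ref{c2}), the second holds if and only if $\bar\lambda\ne\lambda$. For
$\lambda^2=-1$ this means that $-1$ is not a square in $F_p$, that is,
$p\equiv3\pmod4$. This proves (i).

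In case (ii), sufficiency follows from (i). For necessity, suppose that
$\bar\lambda=\lambda$. Eqs. (\ref{c2}) and (\ref{P}) give
$\Pp^*=c_\lambda(\theta W_1)\oplus c_{-\lambda}(\theta W_2)$. Then Eq.
(\ref{vac}) implies $V=W_1\oplus\theta W_1$, contrary to Statement \ref{split}.
So $\lambda\notin F_p$. Since $\lambda^2=\nu=\pm1$, this requires $\nu=-1$ and
$p\equiv3\pmod4$, which is Eq. (\ref{ss}).

\section{Vacua of Dirac type}
\label{S6}

In Ref. \cite{Lev1} the vacuum is annihilated by the operators $a$ and $b$
belonging to one half of a fixed basis. More generally, we call a vacuum a Dirac
vacuum if $\Pp=a(V_+)\oplus b(V_+)$ for some subspace $V_+\subset V$. Such a
vacuum is always AB invariant. We have $[a(x),b(y)]_\ve=\overline{\beta(y,x)}$
and $\Pp^*=a(\theta V_+)\oplus b(\theta V_+)$, so Eq. (\ref{vac}) becomes
\begin{equation}
\beta(V_+,V_+)=0,\qquad V=V_+\oplus\theta V_+ .
\label{dirac}
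\end{equation}
The vacuum is invariant under $\g$ or $\kk$ exactly when $V_+$ is. By
irreducibility it is never invariant under all of $\g$. The natural requirement
is that it be stationary and rotation invariant, that is, $\kk$-invariant.

\begin{statement}
\label{D}
For any restricted IR and either statistics, a $\kk$-invariant Dirac vacuum
exists if and only if $s$ is odd.
\end{statement}

For even $s$ this is Statement \ref{split}. For odd $s$ all integer values of $E$
are odd, so $V_0=0$. The space $V_+=\bigoplus_{e<0}V_e$ is then $\kk$-invariant
and satisfies Eq. (\ref{dirac}). It contains the rest states and their low
excitations, whose energies modulo $p$ are the usual positive ones. This
construction is essentially Lev's \cite{Lev1,Lev2}.

The argument against even $s$ in Ref. \cite{Lev1} uses only that certain basis
vectors with $h_1=h_2=0$ are mapped by $\theta$ to multiples of themselves. One
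might think that invariance under $h_1$ and $h_2$ is therefore enough to exclude
integer spin. This is not so.

\begin{statement}
\label{photon}
Let $p\equiv3\pmod4$ and let $V$ be massless, with even $s\ge2$. A Dirac vacuum
invariant under $h_1$ and $h_2$ exists if and only if $s\equiv2\pmod4$. In
particular, it exists for the photon but not for the graviton.
\end{statement}

By Sect. 3 of Ref. \cite{Lev1}, $V$ is the direct sum of irreducible
sp(2)$\times$sp(2) multiplets $V(n,k)$ with highest weights
\[
N_1=p-1-s-n+k,\qquad N_2=p-1-n-k .
\]
Here either $k\in\{0,s\}$ and $0\le n\le p-1-s$, or $0<k<s$ and $n=0$. The
multiplets are self-dual and pairwise inequivalent. Hence they are mutually
orthogonal, both for $\beta$ and for the scalar product.

Let $Z$ be the common kernel of $h_1$ and $h_2$. It has one basis vector $z_{nk}$
in each multiplet with even $n+k$, and $(z_{nk},z_{nk})\ne0$. Therefore
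\[
\dim Z=(p+1-s)+(s/2-1)=p-s/2 .
\]
A vacuum with the stated invariance gives
$Z=(Z\cap V_+)\oplus\theta(Z\cap V_+)$. This is impossible if $s\equiv0\pmod4$,
since $\dim Z$ is then odd.

Let $s\equiv2\pmod4$, and let $\pi\in G$ be the involution exchanging the indices
1 and 2 in Eq. (\ref{gen}). It preserves $\beta$. The form $(\pi x,\pi y)$ obeys
the same Hermiticity conditions as $(x,y)$ and so is proportional to it. The
factor is 1, because $\pi$ acts as $\pm1$ on the one-dimensional weight space
$(3-u,0)$.

The element $\pi$ exchanges $V(n,k)$ and $V(n,s-k)$. The only multiplet it fixes
is $V(0,s/2)$, which does not contribute to $Z$. For each $z=z_{nk}$ with $k<s/2$
put $\zeta=z+i\pi z$. As $\bar\imath=-i$,
\[
\beta(\zeta,\zeta)=(1+i^2)\beta(z,z)=0,\qquad(\zeta,\zeta)=2(z,z)\ne0 .
\]
Let $V_+$ be spanned by these vectors and by the weight spaces of
lexicographically negative weight. It is invariant under $h_1$ and $h_2$ and has
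half the dimension of $V$. The form $\beta$ vanishes on it, so $\theta V_+$ is
orthogonal to $V_+$. The scalar product is nondegenerate on it, so
$V_+\cap\theta V_+=0$. Thus Eq. (\ref{dirac}) holds, and Statement \ref{photon}
is proved.

\section{Neutral particles}
\label{S7}

A particle with a distinct antiparticle has the field space
$\F\cong V\oplus V$. For a neutral particle only one copy of $V$ should remain.
In the standard covariant description of the photon, however, the physical states
form only a subquotient of an indecomposable representation. One might hope to
obtain a neutral particle in the GFQT in the same way.

Let therefore $N$ be any finite dimensional representation of $\g$. A free field
on $N$ is a family of operators $\varphi(x)$, linear in $x\in N$, such that
\[
[\varphi(x),\varphi(y)]_\ve=\gamma(x,y),\qquad[\hat M,\varphi(x)]=\varphi(Mx),
\]
where $\gamma$ is a nondegenerate bilinear form.

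\begin{statement}
\label{neutral}
Every restricted IR $V$ with $(-1)^s=\ve$ occurs an even number of times among
the composition factors of $N$.
\end{statement}

The Jacobi identity shows that $\gamma$ is invariant, and
$\gamma(y,x)=-\ve\gamma(x,y)$. We use induction on $\dim N$, by a reduction that
is standard in the theory of forms \cite{QSS}. Let $X\subset N$ be an irreducible
subrepresentation. On $X$ the form $\gamma$ is either nondegenerate or zero.

In the first case $X\not\cong V$, because the invariant form on $V$ has the sign
$\ve$ by Eq. (\ref{sign}). We then replace $N$ by $X^\perp$. In the second case we
replace $N$ by $X^\perp/X$, which removes $X$ and its dual $N/X^\perp$. Since $V$
is self-dual, either both of these are equivalent to $V$ or neither is. In each
case the new space has a nondegenerate invariant form with the same sign, and the
parity of the multiplicity of $V$ is unchanged. This proves Statement
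\ref{neutral}.

For $N=V$ we recover Lev's result that a neutral elementary particle cannot have
normal statistics. The vacuum condition removes the assumption on the statistics.
A neutral elementary particle has the field space $\F=\varphi(V)$, closed under
Hermitian conjugation. This conjugation satisfies the second condition in Eq.
(\ref{theta}), so $\varphi(x)^*=\varphi(\alpha\theta x)$ for some $\alpha\ne0$. A
vacuum then has $\Pp=\varphi(W)$ with $V=W\oplus\theta W$. Irreducibility and
Statement \ref{split} lead to the following conclusion. {\it Whatever its
statistics, a neutral elementary particle has no $\g$-invariant vacuum. If its
spin is an integer, it has not even a stationary rotation invariant one.}

\section{Discussion}
\label{S8}

Statements \ref{SS} and \ref{D} determine, for all IRs with the AB symmetry,
which AB invariant vacua exist:
\begin{center}
\begin{tabular}{|l|l|c|c|c|}
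\hline
spin & statistics & $\g$-invariant & $\kk$-invariant & $\kk$-invariant Dirac\\
\hline
half-integer & Fermi & iff $p\equiv3\ (4)$ & yes & yes\\
half-integer & Bose & no & yes & yes\\
integer & Bose & iff $p\equiv3\ (4)$ & iff $p\equiv3\ (4)$ & no\\
integer & Fermi & no & no & no\\
\hline
\end{tabular}
\end{center}
One requirement, that the vacuum break neither the AdS nor the AB symmetry, thus
gives both the normal spin-statistics connection and the condition
$p\equiv3\pmod4$. The latter is the condition under which $K=F_p+iF_p$ imitates
the complex numbers. Neither is assumed in advance.

These results concern Fock vacua of free fields, and the invariance of the vacuum
is a postulate. The vacuum (\ref{new}) is not a Dirac sea: its excitations fill
the whole IR, including the analogs of states with negative energy. As shown in
Sect. \ref{S6}, no vacuum is both $\g$-invariant and of Dirac type. The exclusion
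of integer spin proposed in Ref. \cite{Lev1} holds for all masses if one asks for
a stationary rotation invariant Dirac sea. It fails if one asks for the vacuum
(\ref{new}) instead, or gives up rotation invariance.

The proof of Statement \ref{SS}(i) depends on the IR only through the sign
$\sigma$. For any self-dual restricted IR of so$(2,d)$, $d\ge3$, it gives the
conditions $\ve=\sigma$ and $p\equiv3\pmod4$. Here
$\sigma=(-1)^{\langle\mu,2\rho^\vee\rangle}$, where $\mu$ is the highest weight
and $2\rho^\vee$ is the sum of the positive coroots \cite{St}. This sign is $-1$
exactly for the spinorial IRs with $d\equiv1,2,3\pmod8$. So the agreement with
Pauli's rule depends on the dimension. It holds in four-dimensional AdS space,
whereas for $d\equiv5,6,7\pmod8$ the same vacuum condition would make every
particle a boson.

\end{document}
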